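\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{Nm}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title[An elementary proof of the Bruin--Najman criterion]{An elementary proof of the Bruin--Najman criterion for torsion groups of elliptic curves}
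\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A criterion of Bruin and Najman uses a quotient of $X_1(m,n)$ to exclude $\Z/m\Z\oplus\Z/n\Z$ as a subgroup of elliptic curves over a number field. We give a proof in which N\'eron models of Jacobians, Picard functors and formal groups are replaced by one elementary lemma, proved with a cyclic cover. We also identify a ramified case of the printed statement that the original argument does not cover. In that case we obtain the conclusion only under a stronger gonality hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve over a number field is finite, by the Mordell--Weil theorem. It has the form $C_m\oplus C_n$ with $m\mid n$, where $C_n$ is cyclic of order~$n$. Let $\Phi(d)$ be the set of groups that arise in this way over fields of degree~$d$.

The set $\Phi(1)$ was found by Mazur \cite{maz}, and $\Phi(2)$ by Kenku and Momose \cite{km} and Kamienny \cite{Kam1}. The sets $\Phi(3)$, $\Phi(4)$ and $\Phi(5)$ were determined in \cite{cubic}, \cite{dn} and \cite{naj}. Much of this work consists of showing that a modular curve $X_1(m,n)$ has no non-cuspidal points of a given degree.

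Extending an idea of Kamienny \cite{Kam3}, Bruin and Najman \cite[Theorem~1]{bn} gave a general criterion for this. A hypothetical point yields two divisors with the same reduction on a quotient $X'$ of $X_1(m,n)$. If the Jacobian $J'$ of $X'$ has rank~$0$, one shows that these divisors are linearly equivalent, which contradicts a lower bound on the gonality. The difficulty lies in proving the linear equivalence. For this, \cite{bn} uses the N\'eron model of~$J'$, Raynaud's description of that model as a quotient of a Picard functor \cite[\S9.5, Theorem~4]{blr}, and the injectivity of reduction on torsion points \cite[Appendix]{kat}, which comes from the theory of formal groups. The later variant of Derickx and Najman \cite[Proposition~5.2]{dn} (see also \cite[Proposition~5.1]{naj}) is confined to $X'=X_1(m,n)$ and to primes not dividing~$n$, and also rests on the reduction of torsion points of the Jacobian.

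In this paper we replace all three tools by one observation. A line bundle of order $N$ defines a connected cyclic cover $y^N=f$. If the bundle is trivial modulo a uniformizer~$\varpi$, then $y$, suitably scaled, is constant modulo~$\varpi$. Since $y\mapsto\zeta_Ny$ is an automorphism of the cover, we get $\zeta_N\equiv1\pmod\varpi$, and this usually forces $N=1$. The argument needs only Kummer theory, normalization and Zariski's connectedness theorem. It treats good and bad reduction alike, and it does not separate the $p$-part of~$N$ from the rest. It also gives the injectivity of reduction needed on the elliptic curve itself.

The resulting bound on $N$ is classical for formal groups; see \cite[Theorem~IV.6.1]{sil} and \cite[Appendix]{kat}. Torsion in Picard schemes was studied by Raynaud \cite{ray}. The closest argument that we know is that of Hai and dos Santos \cite[\S9]{hds}, who derive the same bound by applying their Tannakian theory of finite torsors to the associated $\mu_N$-torsor. Cyclic covers are also a familiar tool for restricting torsion divisor classes to hypersurfaces; see for example \cite{gw}. Our contribution is the direct argument by a maximum principle, and its use here. The construction of the two divisors follows \cite{bn}. So does the use of the Kodaira--N\'eron bound, for which condition~v) below is designed.

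There is one case of the printed statement of \cite[Theorem~1]{bn} that we do not prove. The criterion involves a prime $\fp_0$ of a field $L\subseteq\Q(\zeta_m)$, with residue characteristic~$p$ and absolute ramification index~$e_0$. In \cite{bn}, $p$-torsion in $J'(L)$ is excluded when $p=2$, whereas we exclude it when $p\le e_0+1$. The two statements differ only if
\begin{equation}
\label{exc}
p\text{ is odd},\qquad e_0\ge p-1\qquad\text{and}\qquad J'(L)[p]\ne0.
\end{equation}
This cannot happen if $L=\Q$ or $p\nmid m$, and it happens in none of the applications in \cite{bn}, all of which have $e_0=1$. The original proof does not cover \eqref{exc} either, because the injectivity that it asserts can fail there. We do not know whether the printed statement is true in that case.

Section~\ref{sec:thm} contains the criterion (Theorem~\ref{thm:main}), its proof, and a version with a stronger gonality hypothesis that includes the case~\eqref{exc} (Corollary~\ref{cor}). Section~\ref{sec:example} gives an example in which the injectivity fails.

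\section{Main results}
\label{sec:thm}

\begin{notation}
For a prime $\fp$ of a number field $K$, the local ring, the completion and the residue field at $\fp$ are denoted by $\OO_{K,\fp}$, $K_\fp$ and $k(\fp)$, and we put $\Norm(\fp)=\#k(\fp)$. Euler's function is denoted by~$\varphi$. Special fibres carry their scheme structure, which need not be reduced.
\end{notation}

\begin{definition}[{\cite[\S2]{bn}}]
Fix $m\mid n$, a field $L\subseteq\Q(\zeta_m)$ and a prime $\fp_0$ of~$L$. Regard $X=X_1(m,n)_{\Q(\zeta_m)}$ as an $L$-scheme. Let $\pi\colon\cX\to\cX'$ be a proper, generically finite morphism of flat proper curves over $\OO_{L,\fp_0}$. Suppose that $\cX$ is a model of $X$ on which $j$ extends to a morphism to $\PP^1_{\OO_{L,\fp_0}}$, and that $\cX'$ is regular with geometrically connected generic fibre. Put $\cC=j^{-1}(\infty)$, and give $\cC'=\pi(\cC)$ its reduced structure. The triple $(\cX,\cX',\pi)$ is a \emph{nice $(L,\fp_0)$-quotient} of $X_1(m,n)$ if
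\begin{itemize}
\item[(a)] $\cC'$ is normal, and $\cX'$ is smooth over $\OO_{L,\fp_0}$ at every point of~$\cC'$;
\item[(b)] $\pi(\cX\setminus\cC)=\cX'\setminus\cC'$.
\end{itemize}
\end{definition}

As in \cite{bn}, the function field $L(C)$ of an irreducible component $C$ of $\cC'$ is understood to be a number field.\footnote{This is automatic. By going-down for the finite part of the Stein factorization of~$j$, every connected component of $\cC$ meets the generic fibre. The same then holds for $\cC'$, whose connected components are irreducible by~(a).} Being normal and finite over $\OO_{L,\fp_0}$, the scheme $C$ is the spectrum of the integral closure of $\OO_{L,\fp_0}$ in $L(C)$.

\begin{tm}
\label{thm:main}
Let $A=C_m\oplus C_n$ with $m\mid n$, and let $L\subseteq\Q(\zeta_m)\subseteq K$ be number fields with $[K:L]=d$. Fix a prime $\fp_0$ of $L$ above $p$, of absolute ramification index~$e_0$. As $\fp$ runs over the primes of $K$ above $\fp_0$, let $e$ be the maximum of their absolute ramification indices, and let $S_{K,\fp_0}$ be the set of all positive divisors of the degrees $[k(\fp):k(\fp_0)]$. Put
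$$
A'=\begin{cases}
A&\text{if }p>e+1,\\
\text{the prime-to-$p$ part of }A&\text{if }p\le e+1.
\end{cases}
$$
Take a nice $(L,\fp_0)$-quotient $(\cX,\cX',\pi)$ of $X_1(m,n)$, and write $X'$ for $\cX'_L$ and $J'$ for its Jacobian. Write $h$ for the least common multiple of the indices $e(\fq/\fp_0)$, taken over all components $C$ of\/ $\cC'$ and all primes $\fq\mid\fp_0$ of $L(C)$. Suppose that:
\begin{itemize}
\item[i)] $\gon_L X'>dh$.
\item[ii)] $J'(L)$ has rank $0$.
\item[iii)] If $p\le e_0+1$, then $J'(L)[p]=0$.
\item[iv)] $A'$ embeds into no elliptic curve over $k(\fp)$, for any prime $\fp\mid\fp_0$ of~$K$.
\item[v)] $\#A'\nmid3\Norm(\fp)$ and $\#A'\nmid4\Norm(\fp)$, for every prime $\fp\mid\fp_0$ of~$K$.
\item[vi)] Whenever $C$ is a component of\/ $\cC'$ and $\fq\mid\fp_0$ is a prime of $L(C)$ with $[k(\fq):k(\fp_0)]\in S_{K,\fp_0}$, no other prime of $L(C)$ lies above~$\fp_0$.
\end{itemize}
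Then $A$ does not embed into $E(K)$ for any elliptic curve $E$ over~$K$.
\end{tm}

We first prove a lemma, which will be applied once to $E$ and once to~$X'$.

\begin{lemma}
\label{lemma:cover}
Let $R$ be a discrete valuation ring of characteristic $0$, with residue characteristic $p>0$ and absolute ramification index $e_R$. Let $\cY$ be a flat proper $R$-scheme whose generic fibre $Y$ is a smooth, geometrically connected curve. Let $\cL$ be a line bundle on $\cY$ that is trivial on the special fibre and has finite order $N$ on~$Y$. Then $N$ is a power of $p$ (possibly $1$), and $\varphi(N)\le e_R$.
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of $R$ and $\varpi$ a uniformizer, and extend the absolute value of $F$ to $\overline F$. Assume $N>1$, and let $\zeta$ be a primitive $N$-th root of unity. Then $|\zeta-1|$ equals $|p|^{1/\varphi(N)}$ if $N$ is a power of $p$, and equals $1$ otherwise. So it suffices to prove that $|\zeta-1|\le|\varpi|$.

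\smallskip\noindent\emph{The cover.}
Lifting the trivialization on the special fibre, we cover $\cY$ by finitely many non-empty affine opens $U_i$ with generators $s_i$ of $\cL|_{U_i}$ such that
$$
s_j/s_i\in1+\varpi\OO(U_i\cap U_j).
$$
Let $t$ generate $\cL^{N}|_Y$. The function $t/s_1^N$ is not an $\ell$-th power in $\overline F(Y)$ for any prime $\ell\mid N$. Otherwise $\cL^{N/\ell}$ would be trivial on $Y_{\overline F}$, and hence on $Y$ by Hilbert~90. By Kummer theory, adjoining a root $y_1$ of $y_1^N=t/s_1^N$ therefore gives a geometrically connected cover $Z\to Y$ of degree~$N$.

Replace $F$ by a finite extension and $R$ by its valuation ring, keeping the same element~$\varpi$, so that $\zeta\in F$ and $Z(F)\ne\emptyset$. Let $\cZ$ be the normalization of $\cY$ in $F(Z)$. It is finite over $\cY$, because $R$ has characteristic~$0$ and so is excellent. Since $H^0(\cZ,\OO)=R$, the special fibre of $\cZ$ is connected, by Zariski's connectedness theorem \cite[(4.3.2)]{ega}. The regular functions on the reduced special fibre $\cZ_0$ therefore form a field.

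Let $V_i\subseteq\cZ$ be the inverse image of $U_i$. Each irreducible component $\Gamma$ of $\cZ_0$ defines a discrete absolute value $|\cdot|_\Gamma$ on $F(Z)$ extending that of~$F$. For a family $u=(u_i)$ with $u_i\in\OO(V_i)[1/\varpi]$, put
$$
\|u\|=\max\{\,|u_i|_\Gamma:\Gamma\cap V_i\ne\emptyset\,\},
$$
the maximum being over both $i$ and $\Gamma$. Since $\cZ$ is normal, $\|u\|\le1$ implies that $u_i\in\OO(V_i)$ for all~$i$.

Now let $y=(y_i)$ with $y_i=y_1s_1/s_i$. We have $y_i^N=t/s_i^N$, so $y_i\in\OO(V_i)[1/\varpi]$ by normality. As $y_i/y_j=s_j/s_i$, we also have
\begin{equation}
\label{glue}
|y_i-y_j|_\Gamma\le|\varpi|\,\|y\|\qquad\text{whenever $\Gamma$ meets $V_i\cap V_j$.}
\end{equation}

\smallskip\noindent\emph{The maximum principle.}
Let $a\in Z(F)=\cZ(R)$, choose $k$ with $a\in V_k(R)$, and put $c=y_k(a)$. We claim that
\begin{equation}
\label{max}
\|y-c\|\le|\varpi|\,\|y\|.
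\end{equation}
Suppose that $\rho=\|y-c\|$ is larger. Choose $r\ge1$ and $b\in F$ with $|b|=\rho^r$, and put $u_i=(y_i-c)^r/b$. Then $\|u\|=1$, so $u_i\in\OO(V_i)$. For $\Gamma$ meeting $V_i\cap V_j$, inequality \eqref{glue} gives
$$
|u_i-u_j|_\Gamma\le|y_i-y_j|_\Gamma\cdot\rho^{r-1}/|b|<1.
$$
Hence the $u_i$ glue to a regular function on $\cZ_0$. This function is non-zero because $\|u\|=1$, so it is invertible. But it vanishes at the reduction of $a$, because $u_k(a)=0$. This contradiction proves~\eqref{max}.

The automorphism $y_1\mapsto\zeta y_1$ of the cover sends $a$ to a point of $V_k(R)$ at which $y_k$ takes the value $\zeta c$. Thus \eqref{max} holds for both $c$ and $\zeta c$. Since $|\varpi|<1$, the ultrametric inequality gives $|c|=\|y\|\ne0$ and $|\zeta c-c|\le|\varpi|\,|c|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A\subseteq E(K)$ for an elliptic curve $E$ over~$K$.

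\smallskip\noindent\emph{Step 1: $j(E)$ has a pole at every prime $\fp\mid\fp_0$ of $K$.}
Take a minimal Weierstrass model of $E$ over $K_\fp$. Let $E_1\subseteq E_0\subseteq E(K_\fp)$ be the kernel of reduction and the subgroup of points with non-singular reduction. If $P\in A'\cap E_1$, then the line bundle $\OO((P)-(O))$ on this model is trivial on the special fibre. By Lemma~\ref{lemma:cover}, either $P=O$, or $P$ has $p$-power order and $p\le e+1$. In both cases $P=O$, by the definition of~$A'$. So $A'$ embeds into $E(K_\fp)/E_1$.

Good reduction is now excluded by~iv). For additive reduction we have $[E_0:E_1]=\Norm(\fp)$ and the Kodaira--N\'eron bound $[E(K_\fp):E_0]\le4$; see \cite[VII.2.1, VII.5.1 and VII.6.1]{sil}. This is excluded by~v). The reduction is therefore multiplicative, and $v_\fp(j(E))<0$.

\smallskip\noindent\emph{Step 2: two divisors with the same reduction.}
Let $B$ be the integral closure of $\OO_{L,\fp_0}$ in~$K$. The curve $E$, with suitable generators of $A$, gives a $K$-point of~$X$. By properness it extends to $x\colon\Spec B\to\cX$. The image of $\pi\circ x$ is a horizontal prime divisor $D$ on $\cX'$ of degree at most~$d$. By~(b), its generic point is not in~$\cC'$.

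Every closed point $z$ of $D$ equals $\pi(x(\fp))$ for some $\fp\mid\fp_0$. Hence $k(z)\subseteq k(\fp)$, and $z\in\cC'$ by Step~1. By~(a), $z$ is a smooth point of the special fibre. So $D$ restricts to a Cartier divisor $\sum_z n_zz$ on that fibre, with $n_z\ge1$.

On the component $C_z$ of $\cC'$ through $z$, the point $z$ is a prime $\fq$ of $L(C_z)$ with $[k(\fq):k(\fp_0)]\in S_{K,\fp_0}$. By~vi), it is the only closed point of~$C_z$. Thus $C_z$ restricts to $e_zz$ on the special fibre, where $e_z=e(\fq/\fp_0)$ divides~$h$. It follows that $hD$ and
$$
D'=\sum_z\frac{hn_z}{e_z}\,C_z
$$
have the same restriction to the special fibre.

\smallskip\noindent\emph{Step 3: a function of small degree.}
The line bundle $\OO(hD-D')$ is trivial on the special fibre, so it has degree $0$ on~$X'$. By~ii) and the Mordell--Weil theorem, its class in $\Pic^0(X')\subseteq J'(L)$ has finite order~$N$. On $X'$, the effective divisors $NhD$ and $ND'$ are then linearly equivalent, and their supports are disjoint. They are therefore the divisors of zeros and poles of a non-constant function of degree at most $Ndh$. Together with Lemma~\ref{lemma:cover}, this gives
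\begin{equation}
\label{final}
\gon_LX'\le Ndh,\qquad N\text{ is a power of }p,\qquad\varphi(N)\le e_0.
\end{equation}
If $N>1$, then $p\le e_0+1$ and $J'(L)[p]\ne0$, contrary to~iii). If $N=1$, then \eqref{final} contradicts~i).
\end{proof}

Condition iii) can be exchanged for a stronger bound on the gonality.

\begin{corollary}
\label{cor}
In the notation of Theorem~\ref{thm:main}, let $w\ge1$ be the largest power of $p$ with $\varphi(w)\le e_0$. If $\gon_LX'>wdh$ and conditions ii), iv), v) and vi) hold, then $A$ does not embed into $E(K)$ for any elliptic curve $E$ over~$K$.
\end{corollary}

\begin{proof}
Conditions i) and iii) were not used in deriving \eqref{final}, and \eqref{final} implies that $\gon_LX'\le wdh$.
\end{proof}

For $p=2$ and $e_0=1$ we have $w=2$. This is the factor that appears, for $X'=X$, in \cite[Proposition~5.2(b.i)]{dn}.

\section{An example over $\Q(\zeta_5)$}
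\label{sec:example}

The proof in \cite{bn} asserts that, under the printed hypotheses, $J'(L)$ injects into the special fibre of the N\'eron model. We show that this can fail in the case~\eqref{exc}.

Take $A=C_5\oplus C_{55}$, $K=L=\Q(\zeta_5)$ and $\fp_0=(1-\zeta_5)$. Let $\cX'$ be the smooth model of $X_0(11)$ over $\OO_{L,\fp_0}$, and let $\pi\colon\cX\to\cX'$ be its normalization in the function field of $X_1(5,55)$. The map $j$ factors through $\pi$, and $\cC'$ consists of the two disjoint cuspidal sections, so this is a nice quotient. We have $d=h=1$, $p=5$, $e=e_0=4$ and $A'=C_{11}$.

Condition i) holds because $X'$ has genus~$1$. Condition ii) holds because $J'$ is isogenous to $X_1(11)$, and $X_1(11)(L)=X_1(11)(\Q)$ by \cite[\S4.1]{bn}. The printed condition iii) concerns only $p=2$. An elliptic curve over $\F_5$ has at most $10$ points, which gives~iv). Conditions v) and vi) are immediate.

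On the other hand, the cuspidal and Shimura subgroups \cite{maz} give $J_0(11)[5]\simeq\Z/5\Z\oplus\mu_5$. So $J'(L)$ has at least $25$ points, while $J'(\F_5)$ has at most $10$, and reduction is not injective.

The example refutes a step of the original proof, but not its conclusion: by \cite[\S4.1]{bn}, no elliptic curve over $\Q(\zeta_5)$ has a point of order~$11$.

\end{document}
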